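\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Pointwise Space-time Estimates for the Three-Dimensional Modified Vlasov--Poisson--Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
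Li, Qiu and Zhong decomposed the Green's function of the three-dimensional modified Vlasov--Poisson--Boltzmann system into fluid waves, a singular kinetic wave and an exponentially small remainder, and deduced pointwise bounds for the nonlinear problem. We give a shorter proof of both results. At low frequency the semigroup is the exact product of an acoustic group and a heat-type semigroup, so no eigenfunction has to be computed. The remainder is estimated directly from the Duhamel series, without weighted energy estimates. All nonlinear wave couplings follow from one elementary convolution inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

The modified Vlasov--Poisson--Boltzmann (mVPB) system describes ions in a background of thermalized electrons:
\begin{equation}\label{mvpb}
\partial_tF+v\cdot\nabla_xF+\nabla_x\Phi\cdot\nabla_vF=Q(F,F),\qquad
\Delta_x\Phi=\int_{\R^3}F\,dv-e^{-\Phi}.
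\end{equation}
Here $(t,x,v)\in\R_+\times\R^3\times\R^3$, and $Q$ is the hard-sphere collision operator
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,\big(F(v')G(u')-F(v)G(u)\big)\,d\omega\,du,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$.

For the Vlasov--Poisson--Boltzmann (VPB) system near a Maxwellian, global existence and decay were studied in \cite{Guo,YZ,DS}. Li, Yang and Zhong \cite{LYZ16} analyzed the spectrum of the mVPB system and constructed its small global solutions. The pointwise theory of kinetic Green's functions is due to Liu and Yu \cite{LY04,LY06,LY11}, and its fluid counterpart to Hoff and Zumbrun \cite{HZ95,HZ97} and Liu and Wang \cite{LW}. It was extended to the VPB system in \cite{LYZ20}, to the one-dimensional mVPB system in \cite{LZ23}, and to the relativistic Boltzmann equation in \cite{LZ24}. The three-dimensional mVPB system was treated by Li, Qiu and Zhong \cite{LQZ}. The purpose of this paper is to reprove their two theorems by a simpler method.

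Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=M+\sqrt M f$. Then \eqref{mvpb} becomes
\begin{equation}\label{pert}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf-\sqrt M\,v\cdot\nabla_x\Phi-Lf=\tfrac12(v\cdot\nabla_x\Phi)f-\nabla_x\Phi\cdot\nabla_vf+\Gamma(f,f),\\
&(I-\Delta_x)\Phi=-\int_{\R^3}f\sqrt M\,dv+q(\Phi),\qquad f|_{t=0}=f_0,
\end{aligned}\right.
\end{equation}
where $q(\Phi)=e^{-\Phi}+\Phi-1$, $\Gamma(f,g)=M^{-1/2}Q(\sqrt Mf,\sqrt Mg)$ and $Lf=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M)$.

We use the following classical facts \cite{CIP}. We have $L=K-\nu(v)$, where
\[
\nu_0(1+|v|)\le\nu(v)\le\nu_1(1+|v|),\qquad|\nabla\nu|\le C,
\]
and $K$ is compact on $L^2=L^2(\R^3_v)$, with kernel
\begin{equation}\label{kernel}
k(v,u)=\frac{c_1}{|v-u|}\,e^{-\frac{|v-u|^2}{8}-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}}-c_2|v-u|\,e^{-\frac{|v|^2+|u|^2}{4}} .
\end{equation}
The operator $L$ is self-adjoint on $D(L)=\{f:\nu f\in L^2\}$ and commutes with the action of $O(3)$. Its null space $N_0$ has the orthonormal basis
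\[
\chi_0=\sqrt M,\qquad\chi_j=v_j\sqrt M\quad(j=1,2,3),\qquad\chi_4=(|v|^2-3)\sqrt{M/6}.
\]
Let $P_0^1$, $P_0^2$, $P_0^3$ be the orthogonal projections onto $\C\chi_0$, $\mathrm{span}\{\chi_1,\chi_2,\chi_3\}$, $\C\chi_4$. Let $P_0$ be their sum and $P_1=I-P_0$. Then $P_0\Gamma(f,f)=0$, and $(Lf,f)\le-\mu\|P_1f\|^2$ for some $\mu>0$.

The Green's function $G(t,x)$ takes values in the operators on $L^2$ and solves
\[
\partial_tG=BG,\quad G(0,x)=\delta(x)I,\qquad B=-v\cdot\nabla_x-\nu+\cK,\quad\cK=K-v\cdot\nabla_x(I-\Delta_x)^{-1}P_0^1 .
\]
With $S^tg(x,v)=e^{-\nu(v)t}g(x-vt,v)$, the singular kinetic wave is
\begin{equation}\label{W4}
W_4=\sum_{k=0}^{12}J_k,\qquad J_0=S^t\delta(x)I,\qquad J_k(t)=\int_0^tS^{t-s}\cK J_{k-1}(s)\,ds .
\end{equation}

\textbf{Notations.} We write $(\cdot,\cdot)$ for the inner product of $L^2$, and $\|\cdot\|$ for its norm and the corresponding operator norm. We put $\jp v=(1+|v|^2)^{1/2}$ and
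\[
|g|_\beta=\|g\|_{L^\infty_{v,\beta}}=\sup_v\jp v^\beta|g(v)|,\qquad
\|f\|_{H^N_k}=\sum_{|\alpha|+|\beta|\le N}\|\jp v^k\partial_x^\alpha\partial_v^\beta f\|_{L^2_{x,v}} .
\]
The Fourier transform is $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f\,dx$. Throughout, $T=1+t$, $\cc=\sqrt{8/3}$ and $B_k(t,r)=(1+r^2/T)^{-k}$. The diffusive and Huygens waves are collected in $\cH_D$, and $\cR$ is the Riesz wave:
\[
\cH_D(t,x)=T^{-\frac32}e^{-\frac{|x|^2}{DT}}+T^{-2}e^{-\frac{(|x|-\cc t)^2}{DT}},\qquad
\cR(t,x)=T^{-\frac32}B_{\frac32}(t,|x|)\,1_{\{|x|\le\cc t\}} .
\]

The main theorem describes the Green's function.

\begin{thm}\label{thm1}
There are a constant $D>0$ and a decomposition $G=G_1+G_2+W_4$ with the following properties. The fluid part $G_1$ is smooth and vanishes for $|x|>4T$. For every $\alpha\in\mathbb N^3$,
\begin{align}
\|\partial_x^\alpha P_0^lG_1(t,x)\|&\le C_\alpha T^{-\frac{|\alpha|}2}\,\cH_D,\qquad l=1,3,\label{a1}\\
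\|\partial_x^\alpha P_0^2G_1(t,x)\|&\le C_\alpha T^{-\frac{|\alpha|}2}(\cH_D+\cR),\label{a2}\\
\|\partial_x^\alpha P_1G_1(t,x)\|+\|\partial_x^\alpha G_1(t,x)P_1\|&\le C_\alpha T^{-\frac{1+|\alpha|}2}(\cH_D+\cR),\label{a3}\\
\|\partial_x^\alpha P_1G_1(t,x)P_1\|&\le C_\alpha T^{-\frac{2+|\alpha|}2}(\cH_D+\cR).\label{a4}
\end{align}
The remainder satisfies
\begin{equation}\label{a5}
\|G_2(t,x)\|\le Ce^{-\frac{|x|+t}{D}} .
\end{equation}
\end{thm}

The second theorem concerns the nonlinear system.

\begin{thm}\label{thm2}
Fix $C_0,D_1>0$. There are $C,D_2>0$ such that the following holds for all sufficiently small $\delta_0>0$. If $\|f_0\|_{H^7_1}\le\delta_0$ and
\[
|\partial_x^\alpha f_0(x)|_3+|\nabla_vf_0(x)|_2\le C_0\delta_0e^{-|x|/D_1},\qquad|\alpha|\le1,
\]
then \eqref{pert} has a unique global solution, and for $|\alpha|\le1$,
\begin{multline}\label{a6}
T^{\frac{|\alpha|}2}\big(|\partial_x^\alpha\Phi(t,x)|+|\partial_x^\alpha f(t,x)|_3\big)+|\nabla_vf(t,x)|_2\\
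\le C\delta_0\Big(\cH_{D_2}+\cR+T^{-2}B_1(t,|x|-\cc t)1_{\{|x|\le\cc t\}}+e^{-\frac{|x|+t}{D_2}}\Big).
\end{multline}
\end{thm}

\begin{remark}\rm
These statements contain Theorems 1.1 and 1.2 of \cite{LQZ}. There the bounds \eqref{a1}--\eqref{a4} carry an additional term $Ce^{-(|x|+t)/D}$, and $f_0$ is assumed small in $H^9_2$. In the statement of Theorem 1.1 of \cite{LQZ}, the field term in the recursion for $J_k$ is printed with a plus sign. The definition of $B$ and the construction in Section 3.2 of that paper both give the minus sign used in \eqref{W4}.
\end{remark}

The proof of Theorem \ref{thm1} uses only the facts about $L$ listed above and standard operator theory. Theorem \ref{thm2} also uses the global existence theorem of \cite{LYZ16}, stated as Lemma \ref{exist}. No lemma of \cite{LQZ} is used. The argument differs from \cite{LQZ} in three places.

First, \cite{LQZ} expands the five fluid eigenfunctions, tracks the parity of their coefficients, and regroups them to follow the wave estimates of \cite{LZ24}. We write the $5\times5$ fluid matrix as $\cc E+H$, where $E$ and $H$ commute and are holomorphic in the frequency. The group $e^{\cc tE}$ is given by Kirchhoff's formula, and $e^{tH}$ has a Gaussian kernel. Every derivative and every factor $P_1$ is absorbed by this Gaussian. The model for this step is the artificial viscosity system of Hoff and Zumbrun \cite{HZ95,HZ97}, whose hyperbolic and parabolic parts commute. Their system approximates the original one, while the splitting here is exact. The reduction to a matrix is Kato's \cite{Kato}, and the dissipativity of $H$ comes from the condition of Shizuta and Kawashima \cite{SK}.

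Second, \cite{LQZ} estimates $G-W_4$ outside a cone by a weighted energy method, with a separate treatment of the field. We use only the trivial bound $e^{Ct}$ for the semigroup at complex frequencies. The required decay in the frequency comes from one integration by parts in $v$. That estimate is a form of the mixture lemma of Liu and Yu \cite{LY04}; see \cite{Wu,GMM} for other proofs and \cite{LYZ20} for its version at complex frequencies. It also gives a short proof of the spectral gap of \cite{LYZ16}, by a compactness argument in the tradition of \cite{Vidav,Ukai}. The Picard iteration \eqref{W4} and the contour shifts are taken from \cite{LY04,LY06}.

Third, \cite{LQZ} needs a list of wave coupling lemmas, mostly from \cite{LZ24}, and rewrites the macroscopic part of the force term in conservation form. Lemma \ref{conv} replaces both steps. Lin, Wang and Wu \cite{LWW} showed that the waves created by the collision term are smaller than the linear ones by a factor $T^{-1/2}$. We spend this margin on a crude bound for the source, in which the sound cone no longer appears. Finer estimates for non-conservative couplings, obtained by a decomposition into regions, are given by Wu and Zhang \cite{WZ} for a two-fluid model.

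Section \ref{s2} contains the spectral analysis. Theorem \ref{thm1} is proved in Section \ref{s3} and Theorem \ref{thm2} in Section \ref{s4}. The convolution inequality is proved in the Appendix.

\section{Spectral analysis}\label{s2}

In Sections \ref{s2} and \ref{s3} we write $\zeta=\xi+\ii\eta$ with $\xi,\eta\in\R^3$. The positive constants $\kappa$ and $1/D$ may be decreased finitely many times. We begin with the known smoothing properties of $K$, see \cite{LY04}, and include the proof.

\begin{lem}\label{Klem}
$K$ is bounded from $L^2$ to $H^1(\R^3_v)\cap L^\infty$. Moreover $|Kg|_{\beta+1}+|\nabla_vKg|_\beta\le C_\beta|g|_\beta$ for $\beta\ge0$.
\end{lem}

\begin{proof}
Put $z=v-u$ and $\sigma=(|v|^2-|u|^2)/|z|=2v\cdot z/|z|-|z|$. Then $|\nabla_v\sigma|\le(2|v|+|\sigma|)/|z|$ and $|v|^2+|u|^2\ge(\sigma^2+|z|^2)/2$. So \eqref{kernel} gives
\[
\jp v|k|+|\nabla_vk|\le C\jp v|z|^{-2}e^{-(|z|^2+\sigma^2)/10}=:k_*(v,u).
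\]
For fixed $v$ and $|z|$, the mean of $e^{-\sigma^2/10}$ over the directions of $z$ is at most $C/\jp v$. Hence $\int k_*\jp z^\beta du\le C_\beta$. Since $\jp v\le2\jp u\jp z$, exchanging $u$ and $v$ gives $\int k_*\,dv\le C$. These bounds imply the weighted estimate and, by Schur's test, the $H^1$ estimate. Finally $\int|k|^2du\le C$, which gives the $L^\infty$ estimate.
\end{proof}

For $|\eta|<\eta_0:=\frac12\min\{1,\nu_0\}$ define
\[
\hat S(t)=e^{-(\nu+\ii v\cdot\zeta)t},\qquad
\hat\cK=K-\frac{\ii v\cdot\zeta}{1+\zeta\cdot\zeta}P_0^1,\qquad
B(\zeta)=-\nu-\ii v\cdot\zeta+\hat\cK ,
\]
where $B(\zeta)$ has domain $D(L)$. Thus $\hat G(t,\xi)=e^{tB(\xi)}$. In this strip $\|\hat S(t)\|\le e^{-\nu_0t}$ and $|1+\zeta\cdot\zeta|\ge\frac34\jp\xi^2$. By Lemma \ref{Klem}, $\hat\cK$ and $\hat\cK^*$ map $L^2$ to $H^1$ with norm at most some $C_1$ independent of $\zeta$.

Let $\star$ denote convolution in time over $[0,t]$. Then $\hat J_0=\hat S$ and $\hat J_k=\hat S\star\hat\cK\hat J_{k-1}$, and
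\begin{equation}\label{dyson}
\|\hat J_k\|\le\frac{(C_1t)^k}{k!}e^{-\nu_0t},\qquad
e^{tB(\zeta)}=\sum_{k=0}^\infty\hat J_k=\sum_{k=0}^m\hat J_k+e^{\,\cdot\,B(\zeta)}\star\hat\cK\hat J_m .
\end{equation}
In particular $\|e^{tB(\zeta)}\|\le e^{C_1t}$. The operators $\hat J_k$ and $e^{tB(\zeta)}$ are bounded and weakly holomorphic in the strip, hence holomorphic in norm.

\begin{lem}\label{mix}
For $|\eta|<\eta_0$ and $m\ge0$ we have $\|\hat J_{2m}(t,\zeta)\|\le C_me^{-\nu_0t/2}\jp\xi^{-2m/3}$.
\end{lem}

\begin{proof}
Let $\mathcal M(t)=\hat\cK\hat S(t)\hat\cK$ and $\|f\|=\|g\|=1$. Then
\[
(\mathcal M(t)f,g)=\int e^{-\ii tv\cdot\xi}a(v)\,dv,\qquad a=e^{-(\nu-v\cdot\eta)t}\,\hat\cK f\;\overline{\hat\cK^*g},
\]
and $\|a\|_{W^{1,1}}\le CTe^{-\nu_0t}$. One integration by parts gives $\|\mathcal M(t)\|\le CTe^{-\nu_0t}\min\{1,(t|\xi|)^{-1}\}$. Therefore
\[
\int_0^\infty e^{\nu_0t/2}\|\mathcal M(t)\|\,dt\le C\jp\xi^{-2/3}.
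\]
Since $\hat J_{2m}=\hat S\star\mathcal M\star\hat J_{2m-2}$, the lemma follows by induction.
\end{proof}

The map $\zeta\mapsto B(\zeta)$ is holomorphic with values in the bounded operators from $D(L)$ to $L^2$, and $B(0)=L$. So for small $\zeta$ the projection
\[
\Pi(\zeta)=\frac1{2\pi\ii}\oint_{|z|=\mu/2}(z-B(\zeta))^{-1}dz:\ L^2\to D(L)
\]
is holomorphic, has rank five, commutes with $B(\zeta)$, and satisfies $\Pi(0)=P_0$.

For real $\xi$ put $I_\xi=I+\jp\xi^{-2}P_0^1$, so that $B(\xi)=L-\ii(v\cdot\xi)I_\xi$. The elements of $N_0$ are polynomials times $\sqrt M$. Each $I_\xi$ preserves the degree of the polynomial, and multiplication by a nonzero linear form raises it. Hence, for $b\in\R^3\setminus\{0\}$ and $\lambda\in\C$,
\begin{equation}\label{degree}
f\in N_0,\quad(v\cdot b)I_\xi f=\lambda f\quad\Longrightarrow\quad f=0 .
\end{equation}

\begin{lem}\label{gap}
For every sufficiently small $r_0>0$ there are $C,\kappa>0$ such that, for real $\xi$,
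\[
\|e^{tB(\xi)}(I-\Pi(\xi))\|\le Ce^{-\kappa t}\quad(|\xi|\le2r_0),\qquad
\|e^{tB(\xi)}\|\le Ce^{-\kappa t}\quad(|\xi|\ge r_0).
\]
\end{lem}

\begin{proof}
By the semigroup property, it suffices to cover each region by finitely many sets, on each of which the norm at one fixed time is at most a constant less than $1$.

Near $\xi=0$ this follows from $\|e^LP_1\|\le e^{-\mu}$ and continuity in $\xi$. For large $\xi$, \eqref{dyson} with $m=2$ and Lemma \ref{mix} give
\[
\|e^{tB(\xi)}\|\le(1+C_1t)e^{-\nu_0t}+Ce^{C_1t}\jp\xi^{-2/3}.
\]
This is less than $1/2$ if we first fix $t$ large and then take $|\xi|$ large.

By continuity and compactness, it remains to show that $e^{B(\xi)}$ has spectral radius less than $1$ for each $\xi\ne0$. The operator $e^{B(\xi)}-\hat S(1)=\int_0^1e^{(1-s)B(\xi)}\hat\cK\hat S(s)\,ds$ is compact because $\hat\cK$ is. So the spectrum of $e^{B(\xi)}$ in $|z|>e^{-\nu_0}$ consists of eigenvalues of finite multiplicity. Suppose one of them has modulus at least $1$. Its eigenspace is invariant under the semigroup, so it contains $f\ne0$ with $B(\xi)f=\lambda f$ and $\operatorname{Re}\lambda\ge0$. Then
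\[
0\le\operatorname{Re}\lambda\,(f,I_\xi f)=\operatorname{Re}(B(\xi)f,I_\xi f)=(Lf,f)\le-\mu\|P_1f\|^2 .
\]
Thus $f\in N_0$ and $-\ii(v\cdot\xi)I_\xi f=\lambda f$, contrary to \eqref{degree}.
\end{proof}

We now reduce the fluid modes to a matrix. For small $\zeta$ the operator $P_0\Pi P_0$ is invertible on $N_0$. Define
\[
U=\Pi(P_0\Pi P_0)^{-1}:N_0\to D(L),\qquad V=P_0\Pi:L^2\to N_0,\qquad A=P_0BU:N_0\to N_0 .
\]
These are holomorphic in $\zeta$. The map $U$ is the inverse of $P_0:\operatorname{Ran}\Pi\to N_0$. Hence $BU=UA$ and
\begin{equation}\label{UV}
e^{tB}\Pi=Ue^{tA}V,\qquad P_0U=I,\qquad P_1U=O(|\zeta|),\qquad VP_1=O(|\zeta|).
\end{equation}
Let $e_{jk}$ be the map $f\mapsto(f,\chi_k)\chi_j$ on $N_0$, and put $\xi\otimes\xi=\sum_{j,k=1}^3\xi_j\xi_ke_{jk}$.

\begin{lem}\label{factor}
There are matrix functions $E,Z,H$, holomorphic near $0\in\C^3$, with $E(0)=0$, such that for small real $\xi\neq0$
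\begin{equation}\label{product}
e^{tA(\xi)}=\Big[I+\frac{\sin(\cc|\xi|t)}{|\xi|}E(\xi)-\big(1-\cos(\cc|\xi|t)\big)\Big(Z(\xi)+\frac{\xi\otimes\xi}{|\xi|^2}\Big)\Big]e^{tH(\xi)},
\end{equation}
and for small complex $\zeta$
\begin{equation}\label{heat}
\|e^{tH(\zeta)}\|\le Ce^{-\kappa t|\xi|^2+C_2t|\eta|^2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: expansion on an axis.} Let $\zeta=re_1$ and $U=I+rU_1+O(r^2)$. Then $P_0U_1=0$ and $B=L-\ii rv_1I_0+O(r^3)$, where $I_0=I+P_0^1$. Note that $P_1v_1I_0=P_1v_1$, since $v_1\chi_0\in N_0$. Applying $P_1$ to the terms of order $r$ in $BU=UA$ gives $U_1=\ii L^{-1}P_1v_1$. Therefore
\[
\tilde A(r):=\frac{A(re_1)}r=-\ii A_1+rA_2+O(r^2),\qquad A_1=P_0v_1I_0,\quad A_2=P_0v_1L^{-1}P_1v_1 .
\]
The matrix $A_1$ is self-adjoint for the rotation-invariant inner product $(f,g)_*=(f,I_0g)$, and
\[
A_1\chi_0=2\chi_1,\quad A_1\chi_1=\chi_0+\sqrt{2/3}\,\chi_4,\quad A_1\chi_4=\sqrt{2/3}\,\chi_1,\quad A_1\chi_2=A_1\chi_3=0 .
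\]
So $A_1^2\chi_1=\cc^2\chi_1$, and the eigenvalues of $A_1$ are $j\cc$ with $j=-1,0,1$. Let $p_j(r)$ be the total spectral projection of $\tilde A(r)$ for the eigenvalues near $-\ii j\cc$. It is holomorphic near $r=0$. The projections $p_j(0)$ are orthogonal for $(\cdot,\cdot)_*$, and $p_1(0)+p_{-1}(0)=A_1^2/\cc^2$.

\emph{Step 2: the product formula.} For small real $\xi\ne0$, let $\Pi_j(\xi)$ be the total spectral projection of $A(\xi)/|\xi|$ near $-\ii j\cc$. Put
\[
E=-\ii|\xi|(\Pi_1-\Pi_{-1}),\qquad\Sigma=\Pi_1+\Pi_{-1},\qquad H=A-\cc E .
\]
All these matrices commute. Hence $e^{tA}=e^{\cc tE}e^{tH}$, and
\[
e^{\cc tE}=\Pi_0+e^{-\ii\cc|\xi|t}\Pi_1+e^{\ii\cc|\xi|t}\Pi_{-1}=I+\frac{\sin(\cc|\xi|t)}{|\xi|}E-\big(1-\cos(\cc|\xi|t)\big)\Sigma .
\]
This is \eqref{product} with $Z=\Sigma-\xi\otimes\xi/|\xi|^2$.

\emph{Step 3: holomorphy.} Identify $N_0$ with $\C^2\oplus\C^3$, spanned by $\chi_0,\chi_4$ and by $\chi_1,\chi_2,\chi_3$. The group $O(3)$ acts trivially on $\C^2$ and in the usual way on $\C^3$. The matrices $A$, $E$ and $\Sigma$ are equivariant: replacing $\xi$ by $O\xi$ conjugates them by $O$.

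On the positive $e_1$-axis, $E$ and $\Sigma$ equal the holomorphic functions
\[
X(r)=-\ii r\big(p_1(r)-p_{-1}(r)\big)\qquad\text{and}\qquad X(r)=p_1(r)+p_{-1}(r),
\]
respectively. In both cases $X(r)$ commutes with the stabilizer $O(2)$ of $e_1$. The reflection $v_1\mapsto-v_1$ conjugates $\tilde A(r)$ to $-\tilde A(-r)$. It therefore conjugates $p_j(r)$ to $p_{-j}(-r)$, and $X(r)$ to $X(-r)$. These symmetries force
\[
X(r)=\begin{pmatrix}a&r\,b\,e_1^{\top}\\ r\,e_1\tilde b^{\top}&d\,I+(\gamma+r^2\tilde d)\,e_1e_1^{\top}\end{pmatrix}.
\]
Here the $2\times2$ matrix $a$, the vectors $b,\tilde b\in\C^2$ and the scalars $d,\tilde d$ are holomorphic functions of $r^2$, and $\gamma=(X(0)\chi_1,\chi_1)-(X(0)\chi_2,\chi_2)$. After rotating $e_1$ to $\xi/|\xi|$, the value at $\xi$ is
\[
\begin{pmatrix}a&b\,\xi^{\top}\\ \xi\,\tilde b^{\top}&d\,I+\tilde d\,\xi\xi^{\top}\end{pmatrix}+\gamma\,\frac{\xi\otimes\xi}{|\xi|^2},
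\]
with coefficients evaluated at $\xi\cdot\xi$. The first term is holomorphic in $\xi$. For $E$ we have $X(0)=0$, so $\gamma=0$. For $\Sigma$ we have $X(0)=A_1^2/\cc^2$, so $\gamma=1$. Thus $E$, $Z$ and $H$ are holomorphic, and $E(0)=0$.

\emph{Step 4: dissipation.} The matrix $\tilde A(0)+\ii j\cc$ annihilates $p_j(0)$ from both sides. Hence, for $r>0$,
\[
H(re_1)=r\sum_jp_j(r)\big(\tilde A(r)+\ii j\cc\big)p_j(r)=r^2\sum_jp_j(0)A_2\,p_j(0)+O(r^3).
\]
For $f\in N_0$ we have $(A_2f,f)_*=(L^{-1}P_1v_1f,P_1v_1f)\le0$, with equality only if $P_1v_1f=0$. If moreover $A_1f=j\cc f$, then $v_1I_0f=j\cc f$, and $f=0$ by \eqref{degree}. So $A_2$ is negative definite on each eigenspace of $A_1$. By equivariance,
\[
\operatorname{Re}(H(\xi)f,f)_*\le-2\kappa|\xi|^2(f,f)_*\qquad\text{for small real }\xi .
\]
Since $H$ vanishes to second order at $0$, we also have
\[
\|H(\zeta)-H(\xi)\|_*\le C|\eta|(|\xi|+|\eta|)\le\kappa|\xi|^2+C_2|\eta|^2 .
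\]
Gronwall's inequality now gives \eqref{heat}.
\end{proof}

\section{Green's function}\label{s3}

Fix $r_0$ so small that Lemma \ref{gap} applies and that \eqref{UV} and Lemma \ref{factor} hold on a neighborhood of $\{|\zeta|\le2r_0\}$. Let $\cQ=[-r_0,r_0]^3$, and define the low-frequency fluid kernel
\[
G_{L,0}(t,x)=(2\pi)^{-3}\int_{\cQ}e^{\ii x\cdot\xi}e^{tB(\xi)}\Pi(\xi)\,d\xi .
\]

\subsection{Fluid part}

Put $\ell=\cc t$. Let $\cT_0$, $\cT_1$, $\cT_2^j$, $\cT_3^{jk}$ be the Fourier multipliers with symbols
\[
1,\qquad\cos(\ell|\xi|),\qquad\frac{\xi_j}{|\xi|}\sin(\ell|\xi|),\qquad\frac{\xi_j\xi_k}{|\xi|^2}\big(1-\cos(\ell|\xi|)\big).
\]
Write $E=\sum_j\zeta_jE_j$ with $E_j$ holomorphic. By \eqref{UV} and \eqref{product},
\begin{equation}\label{GL0}
G_{L,0}=\sum_a\cT_ah_a,\qquad h_a(t,x)=(2\pi)^{-3}\int_{\cQ}e^{\ii x\cdot\xi}\,UX_ae^{tH}V\,d\xi .
\end{equation}
Here $a$ runs over the multipliers just listed, and $X_a$ equals $I-Z$, $Z$, $E_j$, $-e_{jk}$, respectively.

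The spherical mean $\mathcal A_\ell h(x)=\frac1{4\pi}\int_{\mathbb S^2}h(x+\ell\omega)\,d\omega$ has symbol $\sin(\ell|\xi|)/(\ell|\xi|)$. Differentiating and integrating $\ell\mathcal A_\ell$ in $\ell$ gives Kirchhoff's formulas
\begin{equation}\label{kirch}
\cT_1h=\partial_\ell(\ell\mathcal A_\ell h),\qquad\cT_2^jh=-\ii\ell\,\mathcal A_\ell\partial_jh,\qquad\cT_3^{jk}h=-\Omega*\partial_j\partial_kh,
\end{equation}
where $\Omega(y)=(4\pi|y|)^{-1}1_{\{|y|\le\ell\}}$. Thus $\cT_ah(x)$ depends only on $h$ in the ball of radius $\ell$ about $x$, and
\begin{equation}\label{crude}
\sup_x\|\cT_ah\|\le CT^2\max_{|\alpha|\le2}\sup_x\|\partial^\alpha h\| .
\end{equation}

The next lemma shows that each $h_a$ is a Gaussian up to an exponentially small error. Fix $\varphi\in C_c^\infty(\{|x|<2\})$ with $\varphi=1$ on $\{|x|\le1\}$, and write $h^\sharp=\varphi(x/T)h$.

\begin{lem}\label{gauss}
Let $m(t,\zeta)$ be operator-valued and holomorphic near $\{|\zeta|\le2r_0\}$, with
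\[
\|m(t,\zeta)\|\le C|\zeta|^je^{-\kappa t|\xi|^2+C_2t|\eta|^2}.
\]
Let $h=\int_{\cQ}e^{\ii x\cdot\xi}m\,d\xi$. There is $D$, depending only on $r_0,\kappa,C_2$, such that
\[
\|\partial_x^\alpha h^\sharp\|\le C_\alpha T^{-\frac{3+j+|\alpha|}2}e^{-\frac{|x|^2}{DT}},\qquad
\|\partial_x^\alpha(h-h^\sharp)\|\le C_\alpha e^{-t/D}.
\]
\end{lem}

\begin{proof}
We first estimate $h$. By symmetry we may assume $x_1\ge|x|/\sqrt3$. Fix $b\in(0,r_0]$ with $C_2b\le\frac12$ and $C_2b^2\le\frac12\kappa r_0^2$, and put $y=b\min\{x_1/T,1\}$. In the $\xi_1$-integral, replace $[-r_0,r_0]$ by the other three sides of the rectangle $[-r_0,r_0]+\ii[0,y]$.

On the vertical sides $|\xi|\ge r_0$, so the integrand is $O(e^{-\kappa r_0^2t/2})$. On the top side $C_2ty^2\le x_1y/2$, so this side contributes at most
\[
Ce^{-x_1y/2}\int_{\cQ}(|\xi|+y)^je^{-\kappa t|\xi|^2}d\xi\le CT^{-\frac{3+j}2}(1+y\sqrt T)^je^{-x_1y/2}.
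\]
Since $Ty^2\le bx_1y$, the factor $(1+y\sqrt T)^j$ is absorbed by $e^{-x_1y/4}$. Also $x_1y\ge b\min\{|x|^2/(3T),T\}$. The same argument applies to $(\ii\zeta)^\alpha m$, and we obtain
\[
\|\partial_x^\alpha h\|\le C_\alpha\Big(T^{-\frac{3+j+|\alpha|}2}e^{-\frac{|x|^2}{DT}}+e^{-t/D}\Big).
\]
For $|x|\ge T$ the first term is bounded by the second. For $|x|\le2T$ the second is bounded by a constant times the first with $8D$ in place of $D$. Leibniz's rule completes the proof.
\end{proof}

\begin{lem}\label{waves}
Suppose that $\|\partial^\alpha h(x)\|\le T^{-|\alpha|/2}g(x)$ for $|\alpha|\le2$, where $g(x)=T^{-3/2}e^{-|x|^2/(DT)}$. Then
\[
\|\cT_0h\|+\|\cT_1h\|+\|\cT_2^jh\|\le C\cH_{4D},\qquad\|\cT_3^{jk}h\|\le C(\cH_{4D}+\cR).
\]
\end{lem}

\begin{proof}
Put $a=\sqrt T$. If $\ell\le4a$, then $t$ is bounded, and \eqref{kirch} bounds every term by $Ce^{-|x|^2/(2DT)}$. So assume $\ell>4a$. Then $\ell$ is comparable to $T$.

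A sphere meets any ball of radius $s$ in area at most $4\pi s^2$. Hence $\int_{|y|=\ell}e^{-|x-y|^2/(2DT)}dS_y\le CT$. Since $|x-y|\ge||x|-\ell|$ on the sphere,
\[
\mathcal A_\ell g(x)\le CT^{-5/2}e^{-\frac{(|x|-\ell)^2}{2DT}} .
\]
By \eqref{kirch}, $\|\cT_1h\|+\|\cT_2^jh\|\le C(1+\ell/a)\mathcal A_\ell g\le C\cH_{4D}$.

For $\cT_3^{jk}$, choose a smooth $0\le\phi\le1$ supported in $\{a\le|y|\le\ell\}$ and equal to $1$ on $\{2a\le|y|\le\ell-a\}$, with $|\nabla^i\phi|\le Ca^{-i}$ for $i=1,2$. Then
\[
-\cT_3^{jk}h=\partial_j\partial_k(\phi\Omega)*h+\big((1-\phi)\Omega\big)*\partial_j\partial_kh,
\]
and so
\[
\|\cT_3^{jk}h\|\le C\Big(T^{-1}|y|^{-1}1_{\{|y|\le2a\}}+T^{-2}1_{\{\ell-a\le|y|\le\ell\}}+(a+|y|)^{-3}1_{\{|y|\le\ell\}}\Big)*g .
\]
The first kernel has bounded mass, and contributes at most $CT^{-3/2}e^{-|x|^2/(2DT)}$. The second contributes at most $CT^{-2}e^{-(|x|-\ell)^2/(4DT)}$. For the third, use $a+|x|\le(a+|y|)(1+|x-y|/a)$ and $|x-y|\ge(|x|-\ell)_+$. Its contribution is at most
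\[
C(a+|x|)^{-3}e^{-\frac{(|x|-\ell)_+^2}{2DT}} .
\]
This is bounded by $C\cR$ for $|x|\le\ell$, and by $C\cH_{4D}$ for $|x|>\ell$.
\end{proof}

\subsection{Kinetic part}

\begin{lem}\label{rem}
The function $R_4=G-W_4$ satisfies, for all $t\ge0$ and $x\in\R^3$,
\[
\|R_4(t,x)\|\le Ce^{C_1t-\eta_0|x|/2},\qquad\|R_4(t,x)-G_{L,0}(t,x)\|\le Ce^{-\kappa t}.
\]
\end{lem}

\begin{proof}
By \eqref{dyson}, $\hat R_4=e^{\,\cdot\,B}\star\hat\cK\hat J_{12}$. Lemma \ref{mix} with $m=6$ gives $\|\hat R_4(t,\zeta)\|\le Ce^{C_1t}\jp\xi^{-4}$ for $|\eta|<\eta_0$. Shifting the Fourier inversion integral to $\eta=\eta_0x/(2|x|)$ proves the first bound.

For real $\xi\notin\cQ$, the same formula and Lemma \ref{gap} give $\|\hat R_4\|\le Ce^{-\kappa t}\jp\xi^{-4}$. For $\xi\in\cQ$,
\[
\hat R_4-e^{tB}\Pi=e^{tB}(I-\Pi)-\sum_{k=0}^{12}\hat J_k=O(e^{-\kappa t})
\]
by Lemma \ref{gap} and \eqref{dyson}. Integrating in $\xi$ proves the second bound.
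\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
With the notation of \eqref{GL0}, set
\[
G_1=\sum_a\cT_ah_a^\sharp,\qquad G_2=R_4-G_1 .
\]
By \eqref{kirch}, $G_1$ is smooth and vanishes for $|x|>2T+\cc t$, hence for $|x|>4T$.

By \eqref{UV} and \eqref{heat}, Lemma \ref{gauss} applies to $h_a$ with $j=0$, to $P_1h_a$ and $h_aP_1$ with $j=1$, and to $P_1h_aP_1$ with $j=2$. The scalar multipliers $\cT_a$ commute with $\partial_x^\alpha$ and with the projections. So Lemma \ref{waves} gives \eqref{a2}--\eqref{a4}. For $l=1,3$ we have $P_0^lUe_{jk}=P_0^le_{jk}=0$. The terms $\cT_3^{jk}$ are therefore absent from $P_0^lG_1$, which gives \eqref{a1}.

By \eqref{crude} and Lemma \ref{gauss}, $\|G_{L,0}-G_1\|\le CT^2e^{-t/D}$. With Lemma \ref{rem}, this gives $\|G_2\|\le Ce^{-\kappa t}$ for all $x$. Let $N=\max\{4,4C_1/\eta_0\}$. For $|x|\le NT$ the last bound implies \eqref{a5}. For $|x|>NT$ we have $G_2=R_4$, so $\|G_2\|\le Ce^{-\eta_0|x|/4}$ by Lemma \ref{rem}. This also implies \eqref{a5}.
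\end{proof}

\section{The nonlinear system}\label{s4}

In this section $\nabla=\nabla_x$, and $f_0$ satisfies the hypotheses of Theorem \ref{thm2}. Constants may depend on $C_0$ and $D_1$, but not on $\delta_0$.

Let $Y(x)=e^{-|x|}/(4\pi|x|)$ be the kernel of $(I-\Delta_x)^{-1}$. Then $\cK g=Kg-\chi_0v\cdot\nabla Y*(g,\chi_0)$, and \eqref{pert} reads
\begin{gather}
\partial_tf=Bf+\cN,\qquad\Phi=Y*\big(q(\Phi)-(f,\chi_0)\big),\label{eq}\\
\cN=\Gamma(f,f)+\Lambda,\qquad\Lambda=\tfrac12(v\cdot\nabla\Phi)f-\nabla\Phi\cdot\nabla_vf+\chi_0v\cdot\nabla Y*q(\Phi).\notag
\end{gather}
With $\cS g(t)=\int_0^tS^{t-s}g(s)\,ds$, integration along characteristics gives
\begin{equation}\label{char}
f=S^tf_0+\cS(\cK f+\cN).
\end{equation}

\subsection{Energy estimate}

We take existence and uniqueness from the following published result.

\begin{lem}[{\cite{LYZ16}; Theorem 2.7 of the arXiv version}]\label{exist}
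Let $N\ge4$. If $\|f_0\|_{H^N_1}+\|f_0\|_{L^2_v(L^1_x)}\le\delta$ with $\delta$ sufficiently small, then \eqref{pert} has a unique global strong solution, and $\|f(t)\|_{H^N_1}+\|\Phi(t)\|_{H^2_x}\le C\delta$ for all $t\ge0$.
\end{lem}

That theorem also gives decay rates, which we do not need. Our data satisfy its hypothesis with $N=7$ and $\delta=C\delta_0$.

We also need the usual bound for $\Gamma$. Let $w=\min\{\jp v^\beta,n\}$ with $\beta\ge0$ and $1\le n\le\infty$. Conservation of energy gives $w(v)\le C(w(v')+w(u'))$. Since
\[
\Gamma(g,h)=\iint|(v-u)\cdot\omega|\sqrt{M(u)}\,\big(g(v')h(u')-g(v)h(u)\big)\,d\omega\,du,
\]
we have, uniformly in $n$,
\begin{equation}\label{gamma}
|w\Gamma(g,h)|_{-1}\le C\big(|wg|_0|h|_0+|g|_0|wh|_0\big).
\end{equation}
Substitute $u=v+z$ and differentiate in $v$. This shows that $\partial_{v_i}\Gamma(g,h)-\Gamma(\partial_{v_i}g,h)-\Gamma(g,\partial_{v_i}h)$ is the same integral with $\partial_i\sqrt M$ in place of $\sqrt M$. So it also satisfies \eqref{gamma}.

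\begin{lem}\label{unif}
Uniformly in $(t,x)$,
\[
|f|_3+|\nabla f|_3+|\nabla_vf|_2+|\nabla_v\nabla f|_2+|\nabla_v^2f|_1+|\Phi|+|\nabla\Phi|+|\nabla^2\Phi|\le C\delta_0 .
\]
\end{lem}

\begin{proof}
Lemma \ref{exist} and Sobolev embedding give $|\Phi|\le C\delta_0$ and $|\partial_{x,v}^\gamma f|_1\le C\delta_0$ for $|\gamma|\le3$. Since $\nabla Y\in L^1$, \eqref{eq} then bounds $\nabla\Phi$ and $\nabla^2\Phi$ by $C\delta_0$.

Let $w=\min\{\jp v^3,n\}$ with $n<\infty$, and let $X_n=\sup_{t,x}(|wf|_0+|w\nabla f|_0)$, which is finite. Taylor's formula with step $\jp v^{-1}$ gives $|w\nabla_vg|_{-1}\le C(|wg|_0+|\nabla_v^2g|_1)$. Hence
\begin{equation}\label{landau}
|w\nabla_v\nabla^jf|_{-1}\le C(X_n+\delta_0),\qquad j=0,1 .
\end{equation}
With \eqref{gamma}, this gives $|w\nabla^j\cN|_{-1}\le C\delta_0(X_n+\delta_0)$. Lemma \ref{Klem} gives $|\cK\nabla^jf|_2\le C\delta_0$. The operator $\cS$ gains a factor $1/\nu(v)$ in the supremum norm, so \eqref{char} yields $X_n\le C\delta_0+C\delta_0X_n$. Thus $X_n\le C\delta_0$ for small $\delta_0$. Let $n\to\infty$ in this bound and in \eqref{landau}.
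\end{proof}

\subsection{The pointwise estimate}

Let $D$ be the constant of Theorem \ref{thm1}. Put $\kappa_1=\frac12\min\{1,\nu_0,1/D,1/D_1\}$ and $\eps=\kappa_1/4$. Define
\begin{gather*}
\rho=\sqrt T+|x|,\qquad\lambda=\sqrt T+\big||x|-\cc t\big|,\qquad d=(|x|-\cc t)_+,\\
\psi=\rho^{-3}+T^{-1}\lambda^{-2},\qquad\vartheta=\frac{d^2}{t+d},\qquad\Psi=\psi e^{-\eps\vartheta},\qquad\Psi_j=T^{-j/2}\Psi,
\end{gather*}
with $\vartheta=0$ when $d=0$. The function $d^2/(t+d)$ is increasing in $d$, and it is subadditive in $(t,d)$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{subadd}
\vartheta(t,x)\le\vartheta(t-s,x-y)+\vartheta(s,y),\qquad0\le s\le t .
\end{equation}
We also have
\begin{equation}\label{theta}
\tfrac12\min\{d^2/T,d\}\le\vartheta\le\min\{1+d^2/T,\,|x|\}.
\end{equation}

The function $\delta_0\Psi$ is bounded by the right side of \eqref{a6}. For $|x|\le\cc t$ this is immediate. For $|x|>\cc t$ we have $\psi\le2T^{-2}$, and we apply the lower bound in \eqref{theta}, noting that $|x|+t\le4d$ when $d\ge T$.

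The upper bound in \eqref{theta} gives $\cH_D+\cR\le C\psi e^{-2\eps\vartheta}$. So Theorem \ref{thm1} implies
\begin{equation}\label{G1}
\|G_1\|+T^{1/2}\big(\|\nabla G_1\|+\|G_1P_1\|\big)\le C\psi e^{-2\eps\vartheta}.
\end{equation}

Call a positive function $\Theta$ \emph{admissible} if
\begin{equation}\label{adm}
\Theta(s,y)\le C_*e^{\kappa_1(t-s+|x-y|)}\,\Theta(t,x)\qquad\text{for }0\le s\le t .
\end{equation}
The functions $\rho,\lambda,T$ are Lipschitz and at least $1$, so $\psi(s,y)\le C(1+t-s+|x-y|)^3\psi(t,x)$. Also $\vartheta(t,x)\le\vartheta(s,y)+|x-y|$ by \eqref{subadd} and \eqref{theta}. Hence $\Psi_0$, $\Psi_1$ and $T^{-1/2}\Psi^2$ are admissible. So is $\Psi_j+\sigma$ for every $\sigma>0$, with the same constant $C_*$.

For $t_*>0$ and admissible $\Theta$, put
\[
[g]_{\beta,\Theta}=\sup_{t\le t_*,\,x}\frac{|g(t,x)|_\beta}{\Theta(t,x)},\qquad
[g]_\Theta=\sup_{t\le t_*,\,x}\frac{\|g(t,x)\|}{\Theta(t,x)} .
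\]
For functions independent of $v$, the absolute value replaces $\|\cdot\|$. By \eqref{adm}, $[\,\cdot\,]_\Theta$ is preserved, up to a constant, by spatial convolution with $Y$ or $\nabla Y$. The same holds for space-time convolution with a kernel of norm $O(e^{-2\kappa_1(t+|x|)})$. Lemma \ref{Klem} and the inequality $\kappa_1(1+|v|)\le\nu/2$ give
\begin{equation}\label{ops}
[\cS g]_{\beta+1,\Theta}+[\cK g]_{\beta,\Theta}+[\nabla_v\cK g]_{\beta,\Theta}\le C[g]_{\beta,\Theta},\qquad[\cK g]_{0,\Theta}\le C[g]_\Theta .
\end{equation}
Note also that $\|g\|\le C|g|_2$. None of these constants depends on $t_*$.

Define
\begin{gather*}
\mathcal E(t_*)=\sum_{j=0,1}\big([\nabla^jf]_{3,\Psi_j}+[\nabla^j\Phi]_{\Psi_j}\big)+[\nabla_vf]_{2,\Psi},\\
u(t)=\int_0^{(t-1)_+}G_1(t-s)*\cN(s)\,ds .
\end{gather*}
The next lemma says that every contribution except $u$ can be treated as a small linear term.

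\begin{lem}\label{local}
For small $\delta_0$ we have $\mathcal E(t_*)\le C\big(\delta_0+[u]_{\Psi_0}+[\nabla u]_{\Psi_1}\big)$, with $C$ independent of $t_*$.
\end{lem}

\begin{proof}
Fix $j\in\{0,1\}$ and let $\Theta=\Psi_j+\sigma$ with $\sigma>0$. We omit the subscript $\Theta$. By Lemma \ref{unif}, the norms of $f$, $\Phi$ and $\cN$ used below are finite, so small terms may be absorbed.

Since $|\nabla^jq(\Phi)|\le C\delta_0|\nabla^j\Phi|$, \eqref{eq} gives
\begin{equation}\label{phi}
[\nabla^j\Phi]+[\nabla^{j+1}\Phi]\le C[\nabla^jf]_3 .
\end{equation}
In $\Gamma$ and $\Lambda$, estimate one factor by Lemma \ref{unif}. In the terms that contain $\nabla_vf$ or $\nabla_v\nabla f$, choose that factor. With \eqref{gamma} and \eqref{phi}, we obtain
\begin{equation}\label{Nlin}
[\nabla^j\cN]_2\le C\delta_0[\nabla^jf]_3 .
\end{equation}

Next consider the initial data. We have
\[
|S^t\nabla^jf_0|_3+|S^t\nabla_vf_0|_2+\|G_2(t)*\nabla^jf_0\|\le C\delta_0e^{-\kappa_1(t+|x|)}\le C\delta_0\Psi_1,
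\]
where the last step is \eqref{adm} with $(s,y)=(0,0)$. By \eqref{G1} and \eqref{adm}, $\|\nabla^jG_1(t)*f_0\|\le C\delta_0\Psi_j$. Let $g=S^t\nabla^jf_0+\cS\nabla^j\cN$. Then \eqref{ops} and \eqref{Nlin} give
\[
[g]_3\le C\delta_0\big(1+[\nabla^jf]_3\big).
\]

Now differentiate Duhamel's formula $f=G(t)*f_0+\int_0^tG(t-s)*\cN(s)\,ds$ and insert $G=G_1+G_2+W_4$. The part $W_4$ contributes $\sum_{k=0}^{12}(\cS\cK)^kg$, which is controlled by \eqref{ops}. The kernels $G_2$ and $G_11_{\{t\le1\}}$ are $O(e^{-2\kappa_1(t+|x|)})$, and we let $\nabla^j$ fall on $\cN$ in these terms. Hence
\[
[\nabla^jf]\le C\delta_0\big(1+[\nabla^jf]_3\big)+[\nabla^ju].
\]
To recover the velocity weight, iterate \eqref{char}:
\[
\nabla^jf=g+\cS\cK g+(\cS\cK)^2g+(\cS\cK)^3\nabla^jf .
\]
By \eqref{ops}, $[\nabla^jf]_3\le C[g]_3+C[\nabla^jf]$. For small $\delta_0$ we conclude that $[\nabla^jf]_3\le C(\delta_0+[\nabla^ju])$. Together with \eqref{phi}, and after letting $\sigma\to0$, this bounds the sum in $\mathcal E(t_*)$.

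Finally, differentiating the equation in $v_i$ gives
\[
\partial_{v_i}f=S^t\partial_{v_i}f_0+\cS\big(-\partial_{x_i}f-(\partial_i\nu)f+\partial_{v_i}\cK f+\partial_{v_i}\cN\big).
\]
Lemma \ref{unif} and the bound for $\partial_{v_i}\Gamma$ give $|\partial_{v_i}\cN|_1\le C\delta_0(|f|_3+|\nabla\Phi|+|\nabla Y|*|\Phi|)$. So by \eqref{ops}, $[\nabla_vf]_{2,\Psi}$ is at most a constant times $\delta_0$ plus the quantities already estimated.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Since $u=0$ for $t\le1$, Lemma \ref{local} gives $\mathcal E(1)\le C\delta_0$. Suppose that $\mathcal E(n)<\infty$. For $s\le n$ and $j=0,1$,
\[
\|\nabla^j\Gamma(f,f)\|\le C\mathcal E(n)^2(1+s)^{-j/2}\Psi^2,\qquad
\|\Lambda\|\le C\mathcal E(n)^2(1+s)^{-1/2}\Psi^2 .
\]
For the last term of $\Lambda$, we have used $|\nabla q(\Phi)|\le C|\Phi||\nabla\Phi|$ and the admissibility of $T^{-1/2}\Psi^2$.

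For $t\le n+1$ the integral defining $u$ involves only times $s\le n$. Since $\Gamma(f,f)=P_1\Gamma(f,f)$,
\[
\nabla^ju=\int_0^{(t-1)_+}\Big(\nabla^jG_1(t-s)*\Lambda+G_1(t-s)P_1*\nabla^j\Gamma(f,f)\Big)ds .
\]
We estimate the kernels by \eqref{G1}. The resulting time factors satisfy
\[
(1+t-s)^{-\frac j2}(1+s)^{-\frac12}+(1+t-s)^{-\frac12}(1+s)^{-\frac j2}\le\frac{CT^{-j/2}}{(1+\min\{s,t-s\})^{1/2}} .
\]
Lemma \ref{conv} therefore gives $\|\nabla^ju\|\le C\mathcal E(n)^2\Psi_j$ for $t\le n+1$. By Lemma \ref{local},
\[
\mathcal E(n+1)\le C\delta_0+C\mathcal E(n)^2,
\]
with $C$ independent of $n$. If $4C^2\delta_0\le1$, induction gives $\mathcal E(n)\le2C\delta_0$ for all $n$. This proves \eqref{a6}.
\end{proof}

\section{Appendix}

We keep the notation of Section 4.2. When no arguments are shown, $\rho,\lambda,\psi,\vartheta$ are evaluated at $(t,x)$.

\begin{lem}\label{conv}
For all $t\ge0$ and $x\in\R^3$,
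\[
\int_0^t\int_{\R^3}\frac{(\psi e^{-2\eps\vartheta})(t-s,x-y)\,\Psi(s,y)^2}{(1+\min\{s,t-s\})^{1/2}}\,dy\,ds\le C\Psi(t,x).
\]
\end{lem}

\begin{proof}
Let $F=\psi^2e^{-\eps\vartheta/2}$. By \eqref{subadd}, the left side is at most $e^{-3\eps\vartheta/2}\mathcal I$, where
\[
\mathcal I=\int_0^t\int_{\R^3}\frac{\psi(t-s,x-y)F(s,y)}{(1+\min\{s,t-s\})^{1/2}}\,dy\,ds .
\]
We shall prove that
\begin{equation}\label{goal}
\mathcal I\le C\big(\psi+T^{-2}\jp x^{-1}+T^{-3/2}\lambda^{-3/2}\big).
\end{equation}
This suffices. For $|x|\le4T$ the last two terms are bounded by $C\rho^{-3}$ and $CT^{-1}\lambda^{-2}$, so $\mathcal I\le C\psi$. For $|x|>4T$ we have $\vartheta\ge|x|/4$ by \eqref{theta}, so $\mathcal I\le C\le C\psi e^{\eps\vartheta/2}$.

If $|y|\le4(1+s)$, then $\psi(s,y)\le C(1+s)^{-1}\jp y^{-1}$. Otherwise $F(s,y)\le Ce^{-\eps|y|/8}$. In both cases
\begin{equation}\label{source}
F(s,y)\le\frac C{\jp y^2(1+s)^2},\qquad
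\frac{F(s,y)}{(1+s)^{1/2}}\le CF_*(s,y),\quad F_*:=\frac1{\jp y^2(1+s+|y|)^{5/2}} .
\end{equation}
Note that $\int_0^\infty F_*\,ds\le C\jp y^{-7/2}$, which is integrable in $y$.

\emph{The range $s\ge t/2$.} We claim that
\[
\int_0^\infty(1+\tau)^{-1/2}\psi(\tau,z)\,d\tau\le C|z|^{-2}.
\]
The first term of $\psi$ contributes at most $\int_0^\infty\tau^{-1/2}(\sqrt\tau+|z|)^{-3}d\tau=|z|^{-2}$. The second contributes $\int_0^\infty(1+\tau)^{-3/2}\lambda(\tau,z)^{-2}d\tau$. Where $|\cc\tau-|z||\ge|z|/2$, we have $\lambda(\tau,z)\ge|z|/2$, which gives $C|z|^{-2}$. Elsewhere $\tau$ is comparable to $|z|$, and we get at most
\[
C|z|^{-3/2}\int_\R\big(|z|^{1/2}+|r|\big)^{-2}dr\le C|z|^{-2}.
\]
This proves the claim. By \eqref{source}, the range $s\ge t/2$ contributes at most
\[
CT^{-2}\int_{\R^3}|x-y|^{-2}\jp y^{-2}dy\le CT^{-2}\jp x^{-1}.
\]

\emph{The range $s\le t/2$.} Here the integrand is at most $C(k_1+k_2)F_*(s,y)$, where
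\[
k_1=(\sqrt T+|x-y|)^{-3},\qquad k_2=T^{-1}\big(\sqrt T+\big||x-y|-\cc(t-s)\big|\big)^{-2}.
\]

For $k_1$, integrate first in $s$. If $|y|\le\rho/2$, then $k_1\le8\rho^{-3}$. If $|y|\ge\rho/2$, then by Young's inequality
\[
k_1\jp y^{-7/2}\le C\rho^{-3}\jp{x-y}^{-3}\jp y^{-1/2}\le C\rho^{-3}\big(\jp{x-y}^{-7/2}+\jp y^{-7/2}\big).
\]
So $k_1$ contributes at most $C\rho^{-3}$.

For $k_2$, the set where $\cc s+|y|\le\lambda/2$ contributes at most $CT^{-1}\lambda^{-2}$, because $k_2\le4T^{-1}\lambda^{-2}$ there and $F_*$ is integrable. On the complement $F_*\le C|y|^{-2}(\lambda+|y|)^{-5/2}$, a bound independent of $s$. Since $\int_\R k_2\,ds\le CT^{-3/2}$, the complement contributes at most
\[
CT^{-3/2}\int_{\R^3}|y|^{-2}(\lambda+|y|)^{-5/2}dy\le CT^{-3/2}\lambda^{-3/2}.
\]
This proves \eqref{goal} and the lemma.
\end{proof}

\end{document}
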